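\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,indentfirst}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Le}{\mathop{\rm Le}\nolimits}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cM{{\mathcal M}}
\def\cR{{\mathcal R}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\vs{{\vec{s}}}
\def\vt{{\vec{t}}}

\title{Coefficients of Linear Forms in Generalized Polylogarithms\\
via Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\flushleft UDK 511.36}

{\it Abstract.}
We give a short proof, by integration by parts in one variable,
of Zlobin's theorem on the denominators of the linear form attached to
a Sorokin-type integral. This theorem is the arithmetic part of his proof of
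Vasilyev's conjecture. In one boundary case the original statement
is false, and we correct it sharply. We also recover his bound for
the size of the coefficients.

\section{Introduction}

For a vector $\vs=(s_1,\dots,s_k)$ of positive integers, of weight
$w(\vs)=s_1+\dots+s_k$, the generalized polylogarithm is
$$
\Le_{\vs}(z)=\sum_{n_1\ge\dots\ge n_k\ge1}
\frac{z^{n_1}}{n_1^{s_1}\cdots n_k^{s_k}},\qquad |z|<1 .
$$
The empty vector has weight $0$, and $\Le_\emptyset=1$.
Fix integers $0=r_0<r_1<\dots<r_l=m$, $b_i>a_i\ge1$ and $c_j\ge1$, and put
$$
S(z)=\int_{[0,1]^m}
\frac{\prod_{i=1}^m x_i^{a_i-1}(1-x_i)^{b_i-a_i-1}}
{\prod_{j=1}^l(1-zx_1\cdots x_{r_j})^{c_j}}\,dx_1\cdots dx_m .
$$
We write $I_j=\{r_{j-1}+1,\dots,r_j\}$, $q_j=\sum_{i\in I_j}(b_i-a_i)$
and $D_n=\mathop{\rm lcm}(1,\dots,n)$, with $D_0=1$.
Under suitable inequalities between the parameters,
\begin{equation}\label{form}
S(z)=\sum_{w(\vs)\le m}P_{\vs}(z^{-1})\Le_{\vs}(z),\qquad P_{\vs}\in\Q[z].
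\end{equation}
S.A.~Zlobin obtained this expansion in \cite{expansion}. In
\cite[Theorems 1 and 2]{zlobin} he bounded the denominators of the
$P_{\vs}$ and their heights (the largest absolute values of their
coefficients).

The bound on denominators was designed for the integrals
$$
V_{m,n}=\int_{[0,1]^m}\frac{\prod_{i=1}^m x_i^n(1-x_i)^n\,dx_1\cdots dx_m}
{\bigl(1-x_1(1-x_2(1-\cdots x_{m-1}(1-x_m)\cdots))\bigr)^{n+1}},
$$
about which D.V.~Vasilyev \cite{vasilyev} conjectured that, for $h\ge1$,
\begin{equation}\label{conj}
V_{2h+1,n}=A_0+\sum_{k=1}^hA_k\zeta(2k+1),\qquad
D_n^{2h+1}A_k\in\Z\quad(0\le k\le h).
\end{equation}
The cases $h=1$ and $h=2$ go back to F.~Beukers \cite{beukers} and to Vasilyev.
W.~Zudilin \cite{zudilin} obtained (\ref{conj}) with a larger denominator.
The full statement is due to C.~Krattenthaler and T.~Rivoal \cite{kr},
and \cite{zlobin} contains a second proof. Later S.~Fischler and Rivoal
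\cite{fr} derived the expansion, with $A_k\in\Q$, from a Pad\'e problem.

The argument in \cite{zlobin} converts $S(z)$ into a nested series,
separates the summation variables, and runs two double inductions,
using integer-valued polynomials and a class of ``$\Delta$-normal''
rational functions. The algorithm of J.~Cresson, Fischler and Rivoal
\cite{cfr}, which also yields denominators, works with nested series too.

Our proof of the denominator theorem does not expand $S(z)$ in a series.
Each of the $m$ integrations is both a \emph{sum} and a \emph{product} of
the operators $f\mapsto\int_0^1x^{k-1}f(zx)\,dx$. Such an operator
costs one factor $D_\Delta$ and lowers the order of the pole at $z=1$ by one
(Lemma~\ref{key}). The sum therefore controls the denominators, and the
product controls the poles.

Several ingredients are known. Finding primitives of polylogarithms by
parts is classical; see \cite{brown} and \cite[\S2.2]{panzer}, where it is done
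over a field. Viewing integrals like $S(z)$ as compositions of one-variable
operators comes from V.N.~Sorokin \cite{sorokin} and is made explicit in
\cite[\S3.2]{fr}. The shifts $d_j$ in Theorem~\ref{denominators} are Zlobin's.
What we add is the version of integration by parts over $\Z$
and the twofold use of it just described.

Theorem~\ref{denominators}, on denominators, is proved in
Sections~\ref{elem} and~\ref{arithm} without any result from the papers above.
For $d_l<c_l$ it is exactly \cite[Theorem 1]{zlobin}. In the remaining case
$d_l=c_l$, which (\ref{conj}) does not need, the statement
in \cite{zlobin} is false. We give counterexamples and prove it with
$D_{\Delta+1}$ in place of $D_\Delta$, which is sharp for every $\Delta$.
In Section~\ref{size} the same lemma, combined with Zlobin's use of Cauchy's
formula, gives Theorem~\ref{heights} on heights.

\section{Elementary Integrals}\label{elem}

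Termwise differentiation gives $\Le_{\vs}'=\omega_{\vs}\Le_{\vs^{\,-}}$
for $\vs\ne\emptyset$, where $w(\vs^{\,-})=w(\vs)-1$:
\begin{equation}\label{deriv}
\begin{array}{lll}
\omega_{\vs}=1/z, & \vs^{\,-}=(s_1-1,s_2,\dots,s_k) & \text{if } s_1>1,\\[2pt]
\omega_{\vs}=1/(z(1-z)),\quad & \vs^{\,-}=(s_2,\dots,s_k) & \text{if } s_1=1,\ k>1,\\[2pt]
\omega_{\vs}=1/(1-z), & \vs^{\,-}=\emptyset & \text{if } \vs=(1).
\end{array}
\end{equation}
The next fact, which makes the $P_{\vs}$ well defined, is standard,
and so is its proof (compare \cite{ddms}).

\begin{lemma}\label{indep}
The functions $\Le_{\vs}$ are linearly independent over $\C(z)$.
\end{lemma}

\begin{proof}
Otherwise take a nontrivial relation $\sum R_{\vs}\Le_{\vs}=0$ whose top weight
$w\ge1$ is least and which, subject to this, has the fewest terms of weight $w$.
Normalize it so that $R_{\vt}=1$ for some $\vt$ of weight $w$.
Its derivative has fewer terms of weight $w$, so it is the trivial relation.
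Hence the $R_{\vs}$ of weight $w$ are constants, and
$-R_{\vt^{\,-}}'=\sum_{\vs:\ \vs^{\,-}=\vt^{\,-}}R_{\vs}\,\omega_{\vs}$.
By (\ref{deriv}) the right side has a nonzero residue at $0$ or at $1$,
which the derivative of a rational function cannot have.
\end{proof}

Let $\cA=\Z[z,z^{-1},(1-z)^{-1}]$. Because of the identities
$$
\frac1{z(1-z)}=\frac1z+\frac1{1-z},\qquad \frac z{1-z}=\frac1{1-z}-1,
$$
the \emph{simple fractions} $z^j$ $(j\in\Z)$ and $(1-z)^{-j}$ $(j\ge1)$ form a
$\Z$-basis of $\cA$.

Fix an integer $\Delta\ge0$ and put
$$
D=D_\Delta,\qquad L_{\vs}=D^{w(\vs)}\Le_{\vs}.
$$
Then $L_{\vs}'=D\omega_{\vs}L_{\vs^{\,-}}$, and the Taylor coefficients of
$L_{\vs}$ at $1,z,\dots,z^\Delta$ are integers.

For $p\ge0$ let $\cR_p$ consist of the elements of $\cA$ that vanish at
$\infty$ and have poles of order at most $\Delta+1$ at $0$ and at most $p$ at $1$.
Let $\cM_p$ consist of the functions that are holomorphic in $|z|<1$ and
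can be written as a finite sum
$$
\sum_{\vs}R_{\vs}L_{\vs},\qquad R_{\vs}\in\cR_p .
$$
The \emph{elementary integrals} are the operators
$$
J_kf(z)=\int_0^1x^{k-1}f(zx)\,dx=z^{-k}\int_0^zt^{k-1}f(t)\,dt,
\qquad J_kz^\nu=\frac{z^\nu}{\nu+k}.
$$

\begin{lemma}\label{key}
If $1\le k\le\Delta+1$ and $1\le p\le\Delta+1$, then $DJ_k$ maps $\cM_p$ into
$\cM_{p-1}$. It raises the top weight by at most one.
\end{lemma}

\begin{proof}
Put $\cU=z^k\cR_{p-1}$ and $\cV=z^{k-1}\cR_p$. Reading off the orders at
$0$, $1$ and $\infty$, we see that these groups have the following $\Z$-bases:
$$
\begin{array}{lllll}
\cU: & z^{j} & (k-\Delta-1\le j\le k-1),\quad & (1-z)^{-j} & (1\le j\le p-1);\\[2pt]
\cV: & z^{j-1} & (k-\Delta-1\le j\le k-1), & (1-z)^{-j-1} & (0\le j\le p-1).
\end{array}
$$
In particular $1\in\cU$. Every nonzero $j$ in this table has
$|j|\le\Delta$ and so divides $D$. Hence for each $V\in\cV$ there are
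$U\in\cU$ and $\lambda,\mu\in\Z$ with
$DV=U'+D\bigl(\frac\lambda z+\frac\mu{1-z}\bigr)$, and then
\begin{equation}\label{parts}
DVL_{\vs}=(UL_{\vs})'+D\Bigl(\frac\lambda z+\frac\mu{1-z}\Bigr)L_{\vs}
-D(\omega_{\vs}U)L_{\vs^{\,-}} .
\end{equation}
The last term is absent if $\vs=\emptyset$. By (\ref{deriv}), the middle term
has the primitive
$$
(\lambda-\mu)L_{s_1+1,s_2,\dots}+\mu L_{1,s_1,s_2,\dots}
\ \text{ if }\vs\ne\emptyset,\qquad
D\lambda\log z+\mu L_1\ \text{ if }\vs=\emptyset .
$$
In the last term $\omega_{\vs}U\in\cV$, because $z\omega_{\vs}$ is one of
$1$, $1/(1-z)$, $z/(1-z)$, and each of these multiplies $\cR_{p-1}$ into $\cR_p$.
So that term has the same shape as the left side, with smaller weight.

Let $f\in\cM_p$. Then $Dz^{k-1}f$ is a sum of terms $DVL_{\vs}$ with $V\in\cV$,
and induction on the weight gives, for $0<z<1$,
$$
D\int_0^zt^{k-1}f(t)\,dt=G(z)+\kappa\log z+C,\qquad
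G=\sum_{\vt}U_{\vt}L_{\vt},\quad U_{\vt}\in\cU .
$$
Here $\kappa$ and $C$ are constants, and the top weight of $G$ exceeds that of $f$
by at most one. The left side is a power series without constant term, and $G$
is meromorphic at $0$. Thus $\kappa=0$, and $-C$ is the constant term of the
Laurent series of $G$. This term is an integer, since
$\cU\subset z^{-\Delta}\Z[[z]]$ and each $L_{\vt}$ has integer coefficients up
to $z^\Delta$. Therefore $C\in\cU$, and $DJ_kf=z^{-k}(G+C)\in\cM_{p-1}$.
\end{proof}

\section{Denominators of the coefficients}\label{arithm}

Write $x_+=\max(x,0)$. For integers $b>a\ge1$ put
$$
B_{a,b}f(z)=\int_0^1x^{a-1}(1-x)^{b-a-1}f(zx)\,dx .
$$

\begin{lemma}\label{beta}
If $1\le a<b\le\Delta+2$ and $0\le p\le\Delta+1$, then $DB_{a,b}$ maps $\cM_p$
into $\cM_{(p-(b-a))_+}$. It raises the top weight by at most one.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{two}
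B_{a,b}=\sum_{k=a}^{b-1}(-1)^{k-a}\binom{b-a-1}{k-a}J_k
=(b-a-1)!\,J_aJ_{a+1}\cdots J_{b-1}.
\end{equation}
The sum comes from the binomial theorem. The product is checked on
$z^\nu$, where it is Euler's beta integral.

Since $\cM_0\subset\cM_1$, Lemma~\ref{key} gives
$DJ_k\cM_p\subset\cM_{(p-1)_+}$ for all $0\le p\le\Delta+1$ and all $k$
in (\ref{two}). Let $f\in\cM_p$. The sum shows that $DB_{a,b}f\in\cM_p$
and bounds the weight. The product gives an expansion of $DB_{a,b}f$
whose coefficients have poles of order at most $(p-(b-a))_+$ at $z=1$.
By Lemma~\ref{indep} the two expansions coincide.
\end{proof}

\begin{theorem}\label{denominators}
Let $d_1,\dots,d_l$ be integers with $0\le d_j\le c_j$, and suppose that
$\delta_j=d_j+\dots+d_l$ satisfies $\delta_j<a_i$ for all $i\in I_j$. Put
$$
\Delta=\max_{1\le j\le l}\ \max_{i\in I_j}\,(b_i-\delta_j-2)
$$
and assume that
\begin{gather}
c_1+\dots+c_j\le q_1+\dots+q_j\qquad(1\le j\le l),\label{h1}\\
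c_j\le\Delta+1\quad(1\le j\le l),\qquad
c_{j_1-1}+\sum_{j=j_1}^{j_2}(c_j-q_j)\le\Delta+1\quad(1<j_1\le j_2\le l).\label{h2}
\end{gather}
Then $S(z)$ has an expansion {\rm(\ref{form})}, and for every $\vs$
$$
D_\Delta^{m-w(\vs)}P_{\vs}\in\Z[z]\ \text{ if } d_l<c_l,\qquad
D_{\Delta+1}^{m-w(\vs)}P_{\vs}\in\Z[z]\ \text{ if } d_l=c_l .
$$
\end{theorem}

\begin{proof}
If $d_l=c_l$, replace $d_l$ by $d_l-1$. This changes $\Delta$ into $\Delta+1$ and
preserves the hypotheses. So assume that $d_l<c_l$, and put
$$
g_j(z)=\frac{z^{d_j}}{(1-z)^{c_j}},\qquad
\cB_j=\prod_{i\in I_j}\bigl(DB_{a_i-\delta_j,\,b_i-\delta_j}\bigr),
\qquad g_0=1,\quad c_0=0 .
$$
Define functions $f_j$ and integers $p_j$, for $j=l,\dots,0$, by
$$
f_l=g_l,\quad f_{j-1}=g_{j-1}\cdot\cB_jf_j;\qquad\quad
p_l=c_l,\quad p_{j-1}=c_{j-1}+(p_j-q_j)_+ .
$$
Since $\prod_j(zx_1\cdots x_{r_j})^{d_j}
=z^{\delta_1}\prod_j\prod_{i\in I_j}x_i^{\delta_j}$, unwinding the first recursion gives
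$f_0=D^mz^{\delta_1}S(z)$. Unwinding the second gives
$$
p_j=c_j+\max_{j\le j_2\le l}\ \sum_{k=j+1}^{j_2}(c_k-q_k).
$$
Thus (\ref{h2}) says that $p_j\le\Delta+1$ for $j\ge1$, and (\ref{h1}) says that $p_0=0$.

We have $f_l\in\cM_{p_l}$, because $g_l$ vanishes at $\infty$.
Every $g_j$ is regular at $0$ and at $\infty$, so it multiplies $\cM_p$ into
$\cM_{p+c_j}$. Lemma~\ref{beta} applies to each factor of $\cB_j$, since
$1\le a_i-\delta_j<b_i-\delta_j\le\Delta+2$, and it shows that $\cB_j$ maps
$\cM_{p_j}$ into $\cM_{(p_j-q_j)_+}$. By descending induction,
$f_j\in\cM_{p_j}$ for all $j$. For $j=0$ this reads
$$
D^mS(z)=\sum_{w(\vs)\le m}z^{-\delta_1}R_{\vs}(z)\,D^{w(\vs)}\Le_{\vs}(z),
\qquad R_{\vs}\in\cR_0\subset\Z[z^{-1}],
$$
which is the assertion.
\end{proof}

{\bf Remark.} In \cite[Theorem 1]{zlobin} the factor $D_\Delta$ is claimed
for $d_l=c_l$ as well. If $D_{\Delta+1}=D_\Delta$, that claim is
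contained in Theorem~\ref{denominators}. For every other $\Delta$ it has a
counterexample. Take $m=l=1$, $a_1=\Delta+2$, $b_1=\Delta+3$, $c_1=d_1=1$.
All hypotheses hold, and
$$
S(z)=\int_0^1\frac{x^{\Delta+1}\,dx}{1-zx}
=z^{-\Delta-2}\Bigl(\Le_1(z)-\sum_{k=1}^{\Delta+1}\frac{z^k}k\Bigr),
$$
so the exact denominator of $P_\emptyset$ is $D_{\Delta+1}$.
Nonempty vectors are affected too: for
$$
\int_{[0,1]^2}\frac{x_1x_2^2\,dx_1dx_2}{(1-zx_1)(1-zx_1x_2)}
=z^{-2}\Le_{1,1}(z)-\bigl(z^{-3}+\tfrac12z^{-2}\bigr)\Le_1(z)+z^{-2}
$$
the choice $d_1=0$, $d_2=1$ is admissible and gives $\Delta=1$.
The slip is in the remark after \cite[Lemma 4]{zlobin}, which allows $c_l=0$.

\begin{corollary}\label{cor}
If $a_i=c_j=n+1$ and $b_i=2n+2$ for all $i$ and $j$, then
$D_n^{m-w(\vs)}P_{\vs}\in\Z[z]$.
\end{corollary}

\begin{proof}
The choice $(d_1,\dots,d_l)=(0,\dots,0,n)$ has $d_l<c_l$ and $\Delta=n$.
Conditions (\ref{h1}) and (\ref{h2}) hold because $c_j=n+1\le q_j$.
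\end{proof}

The passage from Corollary~\ref{cor} to (\ref{conj}) is the one made in
\cite{zlobin}. Take the integral of the corollary with $m=2h+1$ and
$(r_1,\dots,r_l)=(2,4,\dots,2h,2h+1)$, and let $\{2\}_k$ stand for $k$ copies of $2$.
We need three published identities, none of which concerns denominators.
First, $V_{2h+1,n}=S(1)$ \cite[Corollary 2]{integrals}. Second,
$$
S(z)=\sum_{k=0}^hP_k(z^{-1})\Le_{\{2\}_k,1}(z)
+\sum_{k=0}^{h-1}T_k(z^{-1})\Le_{1,\{2\}_k,1}(z)+P_\emptyset(z^{-1})
$$
with polynomials over $\Q$ such that $P_0(1)=0$ and all $T_k(1)=0$
\cite[Theorem 6]{expansion}. Third, $\Le_{\{2\}_k,1}(1)=2\zeta(2k+1)$ for
$k\ge1$ \cite{generating}. As $z\to1-$, the polylogarithms grow at most like
powers of $|\log(1-z)|$, and $S(z)\to S(1)$ by monotone convergence.
This gives (\ref{conj}) with $A_0=P_\emptyset(1)$ and $A_k=2P_k(1)$ for $k\ge1$,
the integrality coming from Corollary~\ref{cor}.

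\section{Estimate of the coefficients}\label{size}

As in \cite{zlobin}, we reduce the problem to the sums
\begin{equation}\label{sums}
E_{\vec u,\vec k}(z)=\sum_{\nu_1\ge\dots\ge\nu_l\ge0}
\frac{z^{\nu_1}}{\prod_{j=1}^l(\nu_j+k_j)^{u_j}}
=J_{k_1}^{u_1}\frac1{1-z}\,J_{k_2}^{u_2}\frac1{1-z}\cdots J_{k_l}^{u_l}\frac1{1-z},
\end{equation}
where $u_j,k_j\in\N$ and each operator acts on everything to its right.
The bound needed for them can be read off from the proof of Lemma~\ref{key}.

\begin{lemma}\label{small}
If $w(\vec u)\le m$ and all $k_j\le K$, then $E_{\vec u,\vec k}$ has an expansion of
the form {\rm(\ref{form})} with heights at most $(2K)^{C}$, where $C$ depends only on $m$.
\end{lemma}

\begin{proof}
Take $\Delta=K-1$ and $p=1$ in Lemma~\ref{key}. Since $1/(1-z)$ lies in $\cM_1$
and multiplies $\cM_0$ into $\cM_1$, we get
$D^{w(\vec u)}E_{\vec u,\vec k}\in\cM_0$. So the expansion exists.

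Define the norm of a linear form as the sum of the absolute values of its
coordinates with respect to the products (simple fraction)$\,\times\Le_{\vs}$.
Cancel the powers of $D$ in (\ref{parts}), writing $W=U/D$, and apply it to all
terms of a form at once. Each $J_k$ then needs at most $m$ rounds. So (\ref{sums})
is computed by adding up the results of $O(m^2)$ steps of three kinds.

(a) Multiplication by $z^{k-1}$, $z^{-k}$, $\omega_{\vs}$ or $1/(1-z)$. As $p=1$,
the only products that arise are $z^j$ and $z^j/(1-z)$ with $|j|\le K$.
Their norms are at most $K+1$.

(b) Passage from $V$ to $W$, $\lambda$, $\mu$ and to the primitive of the middle
term of (\ref{parts}). Coordinates are only divided by nonzero integers, and the
norm at most doubles.

(c) Addition of the constant of integration. It is at most $K^m$ times the norm,
because $K^m$ bounds the Taylor coefficients of $\Le_{\vs}$ up to $z^K$ when
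$w(\vs)\le m$.

Each step multiplies the norm by at most $2K^m$, and the lemma follows.
\end{proof}

Now fix the $r_j$ and let
$a_i=\alpha_in+\alpha_i'$, $b_i=\beta_in+\beta_i'$, $c_j=\gamma_jn+\gamma_j'$,
where $\alpha_i,\beta_i,\gamma_j\in\N$ and $\alpha_i',\beta_i',\gamma_j'\in\Z$ are
fixed and $n\to\infty$. With the conventions $0^0=1$ and $y_{l+1}=0$, put
$\varphi(x,y)=|x+y|^{x+y}|x|^{-x}$ and
$$
F(y_1,\dots,y_l)=\prod_{j=1}^l\Biggl(
\frac{\varphi(y_{j+1}-y_j,\gamma_j)}{\gamma_j^{\gamma_j}}
\prod_{i\in I_j}\frac{(\beta_i-\alpha_i)^{\beta_i-\alpha_i}}
{\varphi(\alpha_i-y_j,\beta_i-\alpha_i)}\Biggr).
$$
Let $M$ be the maximum of $F$ on the box $h_j\le y_j\le H_j$, where
$h_j=\min_{i\in I_j}\alpha_i$ and $H_j=\max_{i\in I_j}\beta_i$.
This is the constant of \cite[Theorem 2]{zlobin}: substitute
$y_j=h_j+(H_j-h_j)x_j$ and note that $\varphi(-y,\gamma)=\varphi(y-\gamma,\gamma)$.

\begin{theorem}\label{heights}
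If $c_1\le q_1$ and $c_{j-1}+c_j\le q_j$ for $2\le j\le l$, then
every $P_{\vs}$ in {\rm(\ref{form})} has height at most $M^nn^{O(1)}$.
\end{theorem}

\begin{proof}
Write $(x)_N=x(x+1)\cdots(x+N-1)$ and $\nu_{l+1}=0$. Expanding the denominator
of the integrand and evaluating the beta integrals gives
$S(z)=\sum_{\nu_1\ge\dots\ge\nu_l\ge0}R(\vec\nu)z^{\nu_1}$, where
$$
R(\vec\nu)=\prod_{j=1}^l\Biggl(\frac{(\nu_j-\nu_{j+1}+1)_{c_j-1}}{(c_j-1)!}
\prod_{i\in I_j}\frac{(b_i-a_i-1)!}{(\nu_j+a_i)_{b_i-a_i}}\Biggr).
$$
By hypothesis $R$ is a proper fraction in each variable, and its denominator is a
product of polynomials in one variable. Hence
$$
R(\vec\nu)=\sum A_{\vec u,\vec k}\prod_{j=1}^l(\nu_j+k_j)^{-u_j},
\qquad S=\sum A_{\vec u,\vec k}\,E_{\vec u,\vec k},
$$
where $1\le u_j\le r_j-r_{j-1}$ and $\min_{I_j}a_i\le k_j<\max_{I_j}b_i$.
There are $O(n^l)$ terms, so by Lemma~\ref{small} it suffices to prove that
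$|A_{\vec u,\vec k}|\le M^nn^{O(1)}$. By Cauchy's formula, $|A_{\vec u,\vec k}|$
is at most the maximum of $|R|$ on the torus $\nu_j=-k_j+\varepsilon_j$,
$|\varepsilon_j|=1/2$.

Let $X=xn+O(1)$ and $N=yn+O(1)\ge0$ be integers, with $x$ and $y\ge0$ bounded.
Comparison with $\int\log|t|\,dt$ gives, uniformly,
$$
\sum_{X\le t<X+N,\ t\ne0}\log|t|=n\log\varphi(x,y)+yn(\log n-1)+O(\log n).
$$
The same formula with $X=1$, $x=0$ evaluates $\log N!$. Since
$\prod_{t=1}^T(1+\frac1t)=T+1$ and $\prod_{t=1}^T(1-\frac1{2t})\ge\frac1{2T}$,
we obtain
$$
\frac{|(X+\varepsilon)_N|}{N!}\le\Bigl(\frac{\varphi(x,y)}{y^y}\Bigr)^nn^{O(1)}
\quad(|\varepsilon|\le1),\qquad
\frac{N!}{|(X+\varepsilon)_N|}\le\Bigl(\frac{y^y}{\varphi(x,y)}\Bigr)^nn^{O(1)}
\quad(|\varepsilon|=\tfrac12).
$$
Write $k_j=y_jn+O(1)$ with $h_j\le y_j\le H_j$. Apply the first bound to the
factors of $R$ containing $c_j$, and the second to the others. On the
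torus this gives $|R|\le F(y_1,\dots,y_l)^nn^{O(1)}\le M^nn^{O(1)}$.
\end{proof}

\end{document}
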